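# The optimal dimension in the finite-dimensional Arveson–Stinespring theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartz and Lupini proved that a unital completely positive map from a $d$-dimensional operator system in an $r$-subhomogeneous C\*-algebra into $M_n$ dilates to a representation of dimension at most $r^2n^3(d+1)$. We determine the optimal bound for all $r\ge1$, $n\ge2$ and $d\ge3$. It is $r((d-2)n^2+1)$, except for $(r,d)=(1,3)$, where it is $\max\{3n,n(n+3)/2\}$. We also determine the exact Carathéodory number of matrix convex hulls.

## 1. Introduction

Let $\mathcal A$ be a unital C\*-algebra, $S\subset\mathcal A$ an operator system with $\dim S\le d$, and $\varphi:S\to M_n$ a unital completely positive (u.c.p.) map. We say that $\varphi$ *dilates* to a unital representation $\pi:\mathcal A\to B(K)$ if $\varphi=V^*\pi(\cdot)V$ on $S$ for some isometry $V:\mathbb C^n\to K$.

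### Known results

Hartz and Lupini [HL], unifying results of [McS, Co, DDSS], proved that $K$ can be taken finite-dimensional if every irreducible representation of $\mathcal A$ is finite-dimensional. If these all have dimension at most $r$ (that is, $\mathcal A$ is *$r$-subhomogeneous*), they obtained $\dim K\le r^2n^3(d+1)$.

They also proved that an $n\times n$ point in a matrix convex hull in $g$ self-adjoint variables is a matrix convex combination of length at most $(g+1)n^2$. This improved Kriel's bound $2gn^2+1$ [Kr]. They left open whether their bound is sharp [HL, §2.2]. Bounds linear in $n$ are known for special sets, such as real free spectrahedra with their free extreme points [EH].

For commutative $\mathcal A$, the matricial Richter–Tchakaloff theorem of Mädler and Schmüdgen [MS] gives $\dim K\le dn^2$. The same count appears for joint measurements in [SHSL]. Carathéodory's theorem for cones likewise gives $rdn^2$ for every $r$. This is the best general bound I know of.

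### New results

Put
$$N(n,d)=\max\{dn,\ (d-2)n^2+1\}.$$
The second term is the maximum when $n\ge2$, $d\ge3$ and $(n,d)\ne(2,3)$.

**Theorem 1.** For every unital C\*-algebra $\mathcal A$, the map $\varphi$ dilates to a direct sum of at most $N(n,d)$ irreducible representations. For all $n,d\ge1$ this number is optimal, even among finite-dimensional $\mathcal A$.

This contains the theorem of Hartz and Lupini. Let $D(r,n,d)$ be the least bound on $\dim K$ that can be achieved for all $r$-subhomogeneous $\mathcal A$ and all $S,\varphi$ as above.

**Theorem 2.** For $r\ge1$, $n\ge2$ and $d\ge3$,
$$D(r,n,d)=\begin{cases}\max\{3n,\ n(n+3)/2\}&\text{if }(r,d)=(1,3),\\ r\big((d-2)n^2+1\big)&\text{otherwise.}\end{cases}$$

**Theorem 3.** Every $n\times n$ point in the matrix convex hull of a set of $g$-tuples of Hermitian matrices is a matrix convex combination of elements of that set of length at most $\max\{(g+1)n,\ (g-1)n^2+1\}$. This is optimal for all $n$ and $g$.

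The number $(g-1)n^2+1$ counts the parameters of a monic Hermitian pencil up to unitary equivalence. For the upper bounds, we perturb to a generic situation, in which this number limits how many points a supporting pencil can touch. That handles boundary points of the relevant cone. Interior points would ordinarily cost one more term, which we save by topological arguments. The lower bounds come from determinantal hypersurfaces.

Several ingredients are standard: rank reduction for semidefinite systems [Pa], facial reduction [BW], and the use of zeros of nonnegative functions to bound Carathéodory numbers from below (see [dDS]). Saving a last unit by topology is in the spirit of [Ba]. Section 6 uses results from [RV] and [Ka], which are stated there.

## 2. Cones and pencils

Write $g=d-1$, and let $\mathbb H_k$ be the space of Hermitian $k\times k$ matrices. A *point* of size $k$ is a tuple $X=(X_0,\dots,X_g)\in\mathbb H_k^d$ with $X_0=I$. Points of size one are *scalar* and are identified with elements of $\mathbb R^g$.

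A *configuration* is a list $\mathcal X=(X^1,\dots,X^M)$ of points, of sizes $r_1,\dots,r_M$. Its *generators* are the tuples
$$V^*X^jV\in\mathbb H_n^d,\qquad V\in M_{r_j,n}.$$
Let $C=C(\mathcal X)$ be the cone of finite sums of generators. The *length* $\ell(Y)$ of $Y\in C$ is the least number of generators with sum $Y$.

**Theorem 4.** Let $Y\in C(\mathcal X)$.

(a) $\ell(Y)\le N(n,d)$.

(b) If $d=3$ and all points are scalar, then $\ell(Y)\le\max\{3n,n(n+3)/2\}$.

(c) If $(n,d)=(2,3)$, then either $\ell(Y)\le5$, or $Y$ is a sum of six generators coming from scalar points.

**Deduction of the upper bounds in Theorems 1–3.** The bound in Theorem 3 is (a) with $Y_0=I$.

Given $\varphi$, the functional $[a_{kl}]\mapsto\frac1n\sum_{k,l}\varphi(a_{kl})_{kl}$ is a state of the finite-dimensional operator system $M_n(S)$. It is a finite convex combination of pure states. Each of these extends to a pure state of $M_n(\mathcal A)$, which is a vector state of $\pi^{(n)}$ for an irreducible representation $\pi$ of $\mathcal A$. Hence $\varphi=\sum_{j=1}^MV_j^*\pi_j(\cdot)V_j$ on $S$, with each $\pi_j$ irreducible.

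Choose self-adjoint elements $1=s_0,s_1,\dots,s_g$ spanning $S$. Let $X^j=(\pi_j(s_i))_i$, compressed to the range of $V_j$ if $\pi_j$ is infinite-dimensional. Then $Y=(\varphi(s_i))_i$ lies in $C$. Since $Y_0=I$, any expression of $Y$ as a sum of generators gives a dilation to the direct sum of the corresponding $\pi_j$.

Thus (a) gives the bound in Theorem 1, and $D(r,n,d)\le rN(n,d)$. Part (b) treats $(r,d)=(1,3)$. Part (c) gives $D(r,2,3)\le\max\{5r,6\}=5r$ for $r\ge2$. ∎

### Limits

If $Y$ is a sum of generators $V^*X^jV$, then $\sum V^*V=Y_0$, which bounds the matrices $V$. By compactness, each conclusion of Theorem 4 is preserved under limits of pairs $(\mathcal X,Y)$ of fixed sizes.

For complex subspaces $E_j\subset M_{r_j,n}$, let $C(E)$ be the cone generated by the $V^*X^jV$ with $V\in E_j$. The same compactness and Carathéodory's theorem show that $C(E)$ is closed. In particular, $C$ is closed.

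### Pencils

A *pencil* of size $k$ is a tuple $L\in\mathbb H_k^d$. Put
$$L(x)=L_0+\sum_{i\ge1}x_iL_i,\qquad \langle L,Y\rangle=\sum_{i\ge0}\operatorname{tr}(L_iY_i).$$
For a point $X$ of size $s$, define an operator on $M_{s,k}$ by
$$L[X]V=\sum_{i\ge0}X_iVL_i .$$
We also use this notation for non-Hermitian tuples. For a pencil, $L[X]$ is self-adjoint for the Hilbert–Schmidt inner product, and
$$\langle L,V^*XV\rangle=\langle L[X]V,V\rangle,\qquad \langle GLG^*,V^*XV\rangle=\langle L[X](VG),VG\rangle. \tag{1}$$

We use the following terms.

- $L$ is *nonnegative* if $L[X^j]\succeq0$ for all $j$. By (1), the nonnegative pencils of size $n$ form the dual cone of $C$.
- $L$ *touches* $X$ if $L[X]$ is singular.
- $L$ is *congruent* to $GLG^*$ when $G$ is invertible. Congruence preserves nonnegativity and $\dim\ker L[X]$.
- $L$ is *monic* if $L_0=I$. A monic pencil is *irreducible* if its coefficients have no nontrivial common invariant subspace.
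- $L$ is *primitive* if it is congruent to an irreducible monic pencil.

Every monic pencil is unitarily equivalent to a direct sum of irreducible ones.

Let $x^j\in\mathbb R^g$ consist of the $(1,1)$ entries of $X^j_1,\dots,X^j_g$. Then $L[X^j]\succeq0$ implies $L(x^j)\succeq0$. Call $\mathcal X$ *centred* if $0$ is an interior point of $\operatorname{conv}\{x^j\}$.

If $\mathcal X$ is centred, there is a constant $c$ such that $-cL_0\preceq L_i\preceq cL_0$ for all nonnegative $L$. Consequently:

- every nonnegative pencil is congruent to $\Lambda\oplus0$ with $\Lambda$ monic;
- the nonnegative monic pencils of a given size form a compact set.

Also, $C$ then has nonempty interior, since it contains $(P,x^j_1P,\dots,x^j_gP)$ for all $j$ and all $P\succeq0$.

Finally, *translation* by $\omega\in\mathbb R^g$ means replacing $X_i$ by $X_i-\omega_iI$ and $Y_i$ by $Y_i-\omega_iY_0$ for $i\ge1$, and $L_0$ by $L(\omega)$. It preserves lengths and the operators $L[X]$.

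## 3. Generic configurations

In Sections 3 and 4 we assume $g\ge2$. Put
$$m_k=(g-1)k^2+1,\qquad b_k=k(k+3)/2.$$
Call $\mathcal X$ *generic* if the real coordinates of all the matrices $X^j_i$, $i\ge1$, are algebraically independent over $\mathbb Q$. Generic configurations are dense. Genericity passes to subconfigurations and to rational translates.

Let $\mathcal X$ be generic, and let $F$ be the field generated by its coordinates. We use the following principle.

> **(P)** Let $K$ be the field generated by $t$ real numbers. Suppose that $a$ of the points $X^j$ each satisfy a nonzero polynomial equation over $K$. Then $a\le t$. If $a=t$, the $t$ numbers are algebraically independent over $\mathbb Q$ and algebraic over $F$.

Indeed, if $\tau$ is the number of coordinates, then
$$\tau\le\operatorname{trdeg}_{\mathbb Q}KF\le\operatorname{trdeg}_{\mathbb Q}K+\tau-a\le t+\tau-a.$$

**Lemma 5.** Let $\mathcal X$ be generic and let $L$ be a monic pencil of size $k$.

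(a) $L$ touches at most $m_k$ points. Up to unitary equivalence, only countably many irreducible $L$ touch exactly $m_k$ points.

(b) If $g=2$ and $k=1$, then $\dim\ker L[X^j]\le1$ for all $j$.

(c) If $g=2$ and all points are scalar, then $\sum_j\dim\ker L(x^j)\le b_k$. The inequality is strict if some kernel has dimension at least two.

*Proof.* (a) Suppose that $L$ is irreducible, and diagonalize $L_1$. The graph of nonzero off-diagonal entries of $L_2,\dots,L_g$ is connected. Conjugating by a diagonal unitary makes $k-1$ entries along a spanning tree real. Now $L$ is described by
$$k+(g-1)k^2-(k-1)=m_k$$
real numbers. The polynomial $X\mapsto\det L[X]$ has coefficients in the field they generate, and has constant term $1$. Both assertions follow from (P), since the algebraic closure of $F$ is countable. For reducible $L$, use $m_k+m_l\le m_{k+l}$.

(b) Write $X=X^j$, of size $s$, and suppose that $Z=I+L_1X_1+L_2X_2$ has corank $\kappa\ge2$. We may assume $L_1\ne0$. The matrix $Z$ has an invertible principal submatrix of size $s-\kappa$ with zero Schur complement. So its coordinates generate a field of transcendence degree at most $s^2-\kappa^2$. Since $X_1$ is a rational function of $Z,X_2,L_1,L_2$, we get $2s^2\le(s^2-4)+s^2+2$, which is false.

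(c) Let $U$ be a finite-dimensional space of polynomials in $x_1,x_2$, defined over a field $K\subset\mathbb R$. Let $s,t\in\mathbb R$ be algebraically independent over $K$. We claim that the orders of vanishing at $(s,t)$ of the nonzero elements of $U$ form an initial segment of $\{0,1,2,\dots\}$.

To see this, we may take coefficients in $K(s,t)$. The derivations $\partial_s,\partial_t$, acting on coefficients, preserve $U$. On the lowest Taylor term at $(s,t)$ they act as $-\partial_{x_1},-\partial_{x_2}$, modulo higher-order terms. So if $f$ has order $o\ge1$, then $\partial_sf$ or $\partial_tf$ has order $o-1$. This proves the claim.

Hence imposing vanishing to order $\kappa$ at $(s,t)$ either leaves the zero space or lowers the dimension by at least $\kappa$.

Start with all polynomials of degree at most $k$, a space of dimension $b_k+1$. Successively impose vanishing to order $\kappa_j=\dim\ker L(x^j)$ at $x^j$. The final space contains $\det L(x)\ne0$, so $\sum\kappa_j\le b_k$. If some $\kappa_j\ge2$, start with that point. The first step then lowers the dimension by $\kappa_j(\kappa_j+1)/2>\kappa_j$. ∎

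The next lemma reduces the number of distinct points, without controlling how often each is used.

**Lemma 6.** Let $n\ge2$, let $\mathcal X$ be generic, and let $Y\in C(\mathcal X)$. Put $m=m_n$, or alternatively $m=b_n$ if $g=2$ and all points are scalar. If $M>m$, then $Y$ lies in the cone generated by some $M-1$ of the points.

*Proof.* Suppose not. By separation, for each $j$ there is a pencil $L^j$ of size $n$ with
$$L^j[X^i]\succeq0\quad(i\ne j),\qquad\langle L^j,Y\rangle<0.$$
Since $M>m\ge g+1$, Radon's theorem gives a point $\omega$ that lies in $\operatorname{conv}\{x^i:i\ne j\}$ for every $j$. Thus $L^j(\omega)\succeq0$ for every $j$.

For $\lambda$ in the standard simplex of $\mathbb R^M$, put $L^\lambda=\sum\lambda_jL^j$. Let $h_j(\lambda)$ be the least eigenvalue of $L^\lambda[X^j]$, and let $h=\min_jh_j$. Then $h<0$ everywhere, because $\langle L^\lambda,Y\rangle<0$. On the other hand, $h_j(\lambda)\ge0$ when $\lambda_j=0$.

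So each $\lambda$ lies in a closed set $\{h_j=h\}$ with $\lambda_j>0$. By the Knaster–Kuratowski–Mazurkiewicz lemma, these $M$ sets have a common point $\lambda$. The pencil
$$L=L^\lambda-h(\lambda)(I,0,\dots,0)$$
touches all $M$ points and satisfies $L(\omega)\succ0$. After translation by a rational point near $\omega$, it is congruent to a monic pencil. This contradicts Lemma 5. ∎

## 4. Boundary points

**Lemma 7.** Let $\mathcal X$ be centred and $Y\in C$. Let $L\ne0$ be a nonnegative pencil with $\langle L,Y\rangle=0$, congruent to $\Lambda\oplus0$ with $\Lambda$ monic. The irreducible summands of $\Lambda$ can be extended to a list $\Lambda^1,\dots,\Lambda^p$ of irreducible monic pencils, with sizes summing to $n$, such that for some integers $\rho_j\ge0$,
$$\ell(Y)\le p-1+\sum_j\rho_j,\tag{2}$$
$$\rho_j\le\sum_{\alpha=1}^p\dim\ker\Lambda^\alpha[X^j],\tag{3}$$
$$\sum_j\rho_j^2\le(g-1)n^2+\sum_{\nu=1}^q\mu_\nu^2.\tag{4}$$
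Here $\mu_1,\dots,\mu_q$ are the multiplicities of the similarity classes in the list. If $L_0$ is invertible, the term $p-1$ in (2) can be omitted.

*Proof.* **Step 1: a triangular relation.** We may change basis by $V\mapsto VG$, $Y\mapsto G^*YG$ with $G$ invertible, since this preserves lengths.

We maintain an integer $k\le n$, subspaces $E_j\subset M_{r_j,n}$, an element $Y'\in C(E)$, and a tuple $T\in M_k^d$. The tuple has $T_0=I$ and is block upper triangular, with irreducible monic pencils as diagonal blocks. Writing $V'$ for the first $k$ columns of $V$, we require:

1. $T[X^j]V'=0$ for all $V\in E_j$;
2. $E_j$ contains every $V$ with $V'=0$.

Initially $k=0$, $E_j=M_{r_j,n}$ and $Y'=Y$.

Suppose that a pencil $K$, viewed as a functional, is nonnegative and not identically zero on $C(E)$, and vanishes at $Y'$. We *update* the data using $K$, as follows.

Let $\widetilde E_j$ be the null space of the positive semidefinite form $\langle K[X^j]V,V\rangle$ on $E_j$. Then $Y'\in C(\widetilde E)$ and $\sum\dim\widetilde E_j<\sum\dim E_j$.

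By condition 2, the lower right corner of $K$ of size $n-k$ is a nonnegative pencil. After a change of basis in the last $n-k$ coordinates, this corner is $\Lambda'\oplus0$. Here $\Lambda'$ has size $h\ge0$ and is a direct sum of irreducible monic pencils.

Split $V=[V'\ V''\ V''']$ into blocks of widths $k$, $h$ and $n-k-h$. Every $[0\ 0\ V''']$ lies in $\widetilde E_j$. Moreover, each $V\in\widetilde E_j$ is orthogonal, for the form, to all $[0\ U\ 0]\in E_j$. If $B_i$ denotes the $(1,2)$ block of $K_i$, this says
$$\sum_iX^j_i(V'B_i+V''\Lambda'_i)=0.$$
Therefore our requirements hold for $k+h$, $\widetilde E$ and
$$\widetilde T_i=\begin{pmatrix}T_i&B_i-T_iB_0\\0&\Lambda'_i\end{pmatrix}.$$

Make the first update with $K=L$. Then, while $k<n$, proceed as follows.

- If $Y'$ lies on the relative boundary of $C(E)$, update using a nontrivial supporting functional at $Y'$.
- Otherwise choose a nonzero generator $Z=V^*X^1V$ with $V'=0$. Take the largest $t$ with $Y'-tZ\in C(E)$; it is finite because $Z_0\ne0$. Let $K$ be a nontrivial supporting functional at $Y'-tZ$. Then $t\langle K,Z\rangle=\langle K,Y'\rangle>0$, so the corner of $K$ is nonzero. Replace $Y'$ by $Y'-tZ$ and update. In this update $h\ge1$.

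The process terminates because $\sum\dim E_j$ decreases. At the end $k=n$. Let $\Lambda^1,\dots,\Lambda^p$ be the diagonal blocks of $T$.

The first update adds a block, and so does each update that follows a subtraction. Hence $Y-Y'$ is a sum of at most $p-1$ generators. If $L_0$ is invertible, then $Y=Y'$. By condition 1 and triangularity,
$$\dim E_j\le\sum_\alpha\dim\ker\Lambda^\alpha[X^j].$$

**Step 2: the dimension of $C(E)$.** By condition 1, $C(E)$ lies in the kernel of the real-linear map
$$\Theta:\mathbb H_n^d\to M_n,\qquad \Theta(R)=\sum_iR_iT_i.$$
A matrix $Z$ satisfies $\operatorname{Re}\operatorname{tr}(\Theta(R)Z)=0$ for all $R$ exactly when every $T_iZ$ is skew-Hermitian. Equivalently, $Z$ is a skew-Hermitian element of
$$\mathcal H=\{Z\in M_n:T_iZ=ZT_i^*\text{ for all }i\}.$$
This complex space is closed under adjoints. So the cokernel of $\Theta$ has real dimension $\dim_{\mathbb C}\mathcal H$.

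As modules over the free algebra, $T$ and $T^*$ both have composition factors $\Lambda^1,\dots,\Lambda^p$. Schur's lemma and left exactness of $\operatorname{Hom}$ give $\dim_{\mathbb C}\mathcal H\le\sum\mu_\nu^2$. Hence
$$\dim\operatorname{span}C(E)\le dn^2-2n^2+\sum\mu_\nu^2.$$

**Step 3: rank reduction.** There is a linear map $\Phi:\bigoplus_j\operatorname{Herm}(E_j)\to\operatorname{span}C(E)$ that sends the rank-one operator $|V\rangle\langle V|$ on $E_j$ to $V^*X^jV$. Choose a positive semidefinite preimage $(P_j)$ of $Y'$ of least total rank, and put $\rho_j=\operatorname{rank}P_j$. Then (2) and (3) hold.

The map $\Phi$ is injective on $\bigoplus_j\operatorname{Herm}(\operatorname{ran}P_j)$. Otherwise we could move along a kernel direction until some rank dropped. So $\sum\rho_j^2\le\dim\operatorname{span}C(E)$, which gives (4). ∎

**Lemma 8.** In Lemma 7, suppose also that $\mathcal X$ is generic and $L$ is not primitive. Then $\ell(Y)+1\le N(n,d)$. If $g=2$, $n\ge3$ and all points are scalar, then $\ell(Y)+1\le b_n$.

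*Proof.* Since $L$ is not primitive, $p\ge2$. Let $k_\alpha$ be the size of $\Lambda^\alpha$, and put $e=g-1$.

Suppose first that $e=1$ and all $k_\alpha=1$. Lemma 5(a),(b) and (3) give $\sum\rho_j\le2n$. Hence $\ell(Y)+1\le3n$.

Suppose next that $e\ge2$ or some $k_\alpha\ge2$. Choose one index $\alpha$ from each similarity class, and put
$$\Delta=n^2-\sum_{\alpha\text{ chosen}}k_\alpha^2.$$
Then $\Delta$ is a sum of $p^2-q\ge2$ of the products $k_\alpha k_\beta$, including all those with $\alpha\ne\beta$. Our assumption therefore gives
$$e\Delta\ge p^2-q+2.$$
By (3) and Lemma 5(a), at most $e(n^2-\Delta)+q$ of the $\rho_j$ are nonzero. Also, $3\rho\le\rho^2+2$ for every positive integer $\rho$, and $\sum\mu_\nu^2\le p^2-q(q-1)$. Thus (2) and (4) give
$$\begin{aligned}3(\ell(Y)+1)&\le3p+2\big(e(n^2-\Delta)+q\big)+en^2+p^2-q(q-1)\\&\le3en^2+(3p-p^2)+(5q-q^2)-4\\&\le3en^2+4.\end{aligned}$$
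Since lengths are integers, $\ell(Y)+1\le en^2+1$.

For the last assertion, (2), (3) and Lemma 5(c) give
$$\ell(Y)+1\le p+\sum_\alpha b_{k_\alpha}=b_n+p-\sum_{\alpha<\beta}k_\alpha k_\beta.$$
The last sum is at least $p$ when $p\ge3$, and also when $p=2$ and $n\ge3$. ∎

## 5. Proof of Theorem 4

### 5.1. Reductions

For $n=1$, part (a) is Carathéodory's theorem for cones. For $d=1$, decompose $Y_0$ into rank-one matrices.

For $d=2$, let $a$ and $b$ be the least and greatest eigenvalues occurring among the $X^j_1$. Then $aY_0\preceq Y_1\preceq bY_0$, so $Y=(P,aP)+(Q,bQ)$ with $P,Q\succeq0$. Rank-one decompositions of $P$ and $Q$ give $\ell(Y)\le2n$.

For $n\le2$, part (b) follows from (a). The remaining cases, with notation for each, are:

| Part | Assumptions | $m$ | $N$ |
|---|---|---|---|
| (a) | $n\ge2$, $g\ge2$ | $m_n$ | $N(n,d)$ |
| (b) | $n\ge3$, $g=2$, scalar points | $b_n$ | $b_n$ |
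| (c) | $n=g=2$ | $5$ | $5$ |

In each case $N\ge m\ge d$. We prove (a) first and use it in (c).

By repeating points, assume $M\ge m$. Perturb the points while keeping the matrices $V$ in a decomposition of $Y$. Since the conclusions are preserved under limits, we may assume that $\mathcal X$ is generic. By Lemma 6 we may then assume $M=m$. The $x^j$ affinely span $\mathbb R^g$, so after a rational translation $\mathcal X$ is centred.

In case (c), if the five remaining points are all scalar, part (a) finishes the proof. So in case (c) we assume $r_1\ge2$.

It now suffices to show that $\ell(Y)\le N$ for $Y$ in the interior of $C$. Suppose that an interior point $Y$ has $\ell(Y)>N$.

### 5.2. A family of boundary points

Let $\mathbb P$ be the complex projective space of $M_{r_1,n}$. We represent its elements by matrices $W$ of norm one. Put
$$Z_W=W^*X^1W,\qquad Y_W=Y-t(W)Z_W,$$
where $t(W)$ is maximal subject to $Y_W\in C$. The function $t$ is finite, positive and continuous: it is the reciprocal of the gauge of $Y-C$ at $Z_W$. The point $Y_W$ lies on the boundary of $C$, and
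$$\ell(Y_W)\ge N.\tag{5}$$

Let $\mathcal N(W)$ be the set of nonnegative pencils $L$ with $\langle L,Y\rangle=1$ and $\langle L,Y_W\rangle=0$. It is nonempty and convex, and
$$\langle L,Z_W\rangle>0\qquad(L\in\mathcal N(W)).\tag{6}$$
Since $Y$ is interior, the set
$$\mathcal G=\{([W],L):L\in\mathcal N(W)\}$$
is compact. It maps onto $\mathbb P$ with connected fibres, so it is connected.

We will use the following case of the Lefschetz fixed point theorem. A continuous self-map of a complex projective space that is zero on $H^2(\,\cdot\,;\mathbb Q)$ has Lefschetz number $1$, and so has a fixed point.

### 5.3. Part (a)

By (5) and Lemma 8, every $L\in\mathcal N(W)$ is primitive. Lemma 7 with $p=1$ gives
$$N\le\ell(Y_W)\le\sum\rho_j\le\sum\rho_j^2\le m\le N.\tag{7}$$
As there are exactly $m$ points, every $\rho_j$ equals $1$. Thus:

> **(∗)** Every pencil occurring in $\mathcal G$ is primitive and touches all $m_n$ points.

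We show that (∗) is impossible. The unitary equivalence class of $L_0^{-1/2}LL_0^{-1/2}$ is a continuous function from $\mathcal G$ to the metric space $\mathbb H_n^d/U(n)$. Its image is connected, and is countable by Lemma 5(a). So the image is a single class, represented by a nonnegative monic pencil $\Lambda$.

Consider the positive semidefinite Hermitian form
$$Q_W(G)=\langle G\Lambda G^*,Y_W\rangle,\qquad G\in M_n.$$
Its null space is nonzero. If $G\ne0$ is a null vector, then a positive multiple of $G\Lambda G^*$ lies in $\mathcal N(W)$, so $G$ is invertible by (∗). Every two-dimensional complex space of square matrices contains a nonzero singular matrix. Hence the null space is a line, and it therefore depends continuously on $[W]$.

This defines a continuous map $\mathbb P\to PGL_n(\mathbb C)$. Since $\mathbb P$ is simply connected, the map lifts to a continuous map $[W]\mapsto G_W\in SL_n(\mathbb C)$.

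Choose $0\ne\xi\in\ker\Lambda[X^1]$. The self-map $[W]\mapsto[\xi G_W^{-1}]$ of $\mathbb P$ factors through $M_{r_1,n}\setminus\{0\}$, which has trivial $H^2$. So it has a fixed point $[W]$. There $WG_W\in\mathbb C\xi$, and (1) gives
$$\langle G_W\Lambda G_W^*,Z_W\rangle=0.$$
This contradicts (6) and proves (a).

### 5.4. Part (b)

Again every $L\in\mathcal N(W)$ is primitive, by (5) and Lemma 8. Lemmas 7 and 5(c) give
$$b_n\le\ell(Y_W)\le\sum_j\dim\ker L(x^j)\le b_n.$$
By the strict case of Lemma 5(c), every $L(x^j)$ has a one-dimensional kernel.

We claim that $\mathcal N(W)$ is a single point. Suppose that it contains a maximal segment with endpoints $L\ne L'$. The midpoint is singular at every $x^j$, so the positive semidefinite matrices $L(x^j)$ and $L'(x^j)$ have the same kernel. The segment can therefore be extended within $\mathcal N(W)$, a contradiction. So $\mathcal N(W)=\{L^W\}$, and $L^W$ is continuous in $[W]$ by compactness of $\mathcal G$.

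Up to a scalar, exactly one nonzero polynomial $f$ of degree at most $n$ vanishes at the $b_n$ generic points $x^j$. By (P), after one coefficient is normalized to $1$, the others are algebraically independent. Hence
$$\Gamma=\{x\in\mathbb C^2:f(x)=0\}$$
is a connected curve on which $\nabla f$ does not vanish. It meets the line $x_2=0$ in $n$ distinct points $y^1,\dots,y^n$.

For every $W$, the polynomial $\det L^W(x)$ is a nonzero multiple of $f$. So $L^W(x)$ has corank one for all $x\in\Gamma$. Here $\mathbb P$ is the space of lines of row vectors in $\mathbb C^n$, and we obtain continuous maps
$$u_x:\mathbb P\to\mathbb P,\qquad u_x([W])=\{v:vL^W(x)=0\}\qquad(x\in\Gamma).$$
They are all homotopic, since $\Gamma$ is path connected.

The lines $u_{y^1}([W]),\dots,u_{y^n}([W])$ are left eigenspaces of $L^W_1(L^W_0)^{-1}$ for distinct eigenvalues. Their direct sum is therefore $\mathbb C^n$. Thus, if $\gamma$ is the tautological line bundle, $\bigoplus_iu_{y^i}^*\gamma$ is trivial. Taking first Chern classes gives $n\,u_x^*c_1(\gamma)=0$ for all $x\in\Gamma$.

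In particular, $u_{x^1}$ is zero on $H^2$ and has a fixed point $[W]$. Then $WL^W(x^1)=0$, contradicting (6). This proves (b).

### 5.5. Part (c)

Let $L\in\mathcal N(W)$. By Lemma 5, a monic pencil of size one contributes at most $2$ when the right side of (3) is summed over $j$. Since $\ell(Y_W)\ge5$, Lemma 7 leaves two possibilities.

- *Type I.* $L_0$ is invertible. Then $L$ is primitive, since otherwise $\ell(Y_W)\le4$. As in (7), it touches all five points.
- *Type II.* $L_0$ has rank one. Then $L_i=\lambda_ivv^*$, where $\lambda$ is a monic pencil of size one. It touches two points, since otherwise $\ell(Y_W)\le1+1+2$.

Type I is an open condition on $\mathcal G$. We show that it is also closed.

By compactness, a limit of type I pencils has the form $G\Lambda G^*$, where $\Lambda$ is monic, is nonnegative, and touches all five points. Such a $\Lambda$ is irreducible, because a reducible one touches at most four points. Suppose that the limit has type II. Then $G=vu$ for a unit row vector $u$, and $\lambda=u\Lambda u^*$.

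By irreducibility, the three rows $u\Lambda_i$ span $\mathbb C^2$. So they satisfy a linear relation $\sum y_iu\Lambda_i=0$ that is unique up to a scalar. If $\lambda[X^j]\eta=0$ with $\eta\ne0$, positivity gives
$$0=\Lambda[X^j](\eta u)=\sum_i(X^j_i\eta)(u\Lambda_i).$$
It follows that $y_0\ne0$ and $X^j_1\eta=(y_1/y_0)\eta$. So two of the matrices $X^j_1$ share an eigenvalue, contrary to genericity.

Since $\mathcal G$ is connected, only one type occurs. If it is type I, then (∗) holds, which §5.3 showed to be impossible.

Suppose that it is type II. By convexity of $\mathcal N(W)$, the line $[v]$ depends only on $[W]$. By compactness of $\mathcal G$, it defines a continuous map $\mathbb P\to\mathbb{CP}^1$. By (6), $Wv\ne0$.

Since $r_1\ge2$, we have $\dim_{\mathbb C}\mathbb P\ge3$. The map is therefore zero on $H^2$, because the pulled-back generator has square zero. Restrict it to the matrices $W=e_1w^*$ with $w\in\mathbb C^2$. This gives a degree-zero self-map $[w]\mapsto[v]$ of $\mathbb{CP}^1=S^2$ with $w^*v\ne0$. Such a map sends no point to its antipode, so it is homotopic to the identity. This contradiction completes the proof of Theorem 4. ∎

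## 6. Sharpness

First take $\mathcal A=S=\mathbb C^d$ and $\varphi(e_j)=I_n/d$ for the minimal projections $e_j$. In any dilation, each $\pi(e_j)$ has rank at least $n$. So $dn$ irreducible summands are needed, and the corresponding tuple has length $dn$.

For the other lower bounds, let $n\ge2$, $g\ge2$ and $s\in\{1,2\}$. For $A\in M_n^g$ put
$$L_A=(I,A_1,\dots,A_g),\qquad P_A(X)=\det L_A[X].$$
We regard $P_A$ as a polynomial in $s\times s$ matrices $X_1,\dots,X_g$. We consider three cases:

| Case | $g$ | $s$ | $\delta$ |
|---|---|---|---|
| (i) | $\ge3$ | $1$ | $(g-1)n^2+1$ |
| (ii) | $2$ | $1$ | $n(n+3)/2$ |
| (iii) | $2$ | $2$ | $n^2+1$ |

We use three known facts.

- For $g\ge3$, the set of polynomials $\det(I+\sum x_iA_i)$, with $A\in M_n^g$, has dimension $(g-1)n^2+1$. This is due to Reichstein and Vistoli [RV, Theorem 1.3].
- For $g=2$, this set is Zariski dense among the polynomials of degree at most $n$ with constant term $1$. This is classical; see [RV, §1, remark (5)].
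- The map $U\mapsto(|u_{kl}|^2)$ on $U(n)$ has differential of rank $(n-1)^2$ almost everywhere. This is due to Karabegov [Ka].

**Lemma 9.** In each case there is $A\in\mathbb H_n^g$ such that $P_A$ is irreducible over $\mathbb C$ of degree $sn$, and the differential of $A\mapsto P_A$ at $A$ has rank at least $\delta$.

*Proof.* Hermitian tuples are Zariski dense in $M_n^g$. For such tuples, $P_A$ is real on Hermitian $X$, so the real and complex ranks of the differential agree. It thus suffices to prove each property on a nonempty Zariski open subset of $M_n^g$.

*Irreducibility.* Let $A_1$ be the diagonal matrix of the $n$th roots of unity, let $A_2$ be the cyclic shift, and let the other $A_i$ be zero. Then
$$\det\Big(x_0I+\sum x_iA_i\Big)=x_0^n-(-x_1)^n-(-x_2)^n,$$
which is irreducible. Irreducibility of forms is a Zariski open condition. So $f(x)=\det(I+\sum x_iA_i)$ is irreducible of degree $n$ for general $A$. This settles $s=1$.

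Now let $s=2$, with $f$ irreducible of degree $n$. Normalize the irreducible factors of $P_A$ to have constant term $1$. The connected group $GL_2(\mathbb C)$, acting by conjugation, permutes these factors and so fixes each of them. On diagonal tuples, $P_A(x\oplus y)=f(x)f(y)$. Each factor restricts to a divisor of this product that is symmetric in $x$ and $y$, hence to $1$ or to $f(x)f(y)$. So some factor has degree at least $2n\ge\deg P_A$, and it equals $P_A$.

*Rank.* Cases (i) and (ii) follow from the first two facts above.

In case (iii), Newton's identities express the coefficients of
$$\operatorname{tr}\big((L_A[X]-I)^k\big)=\operatorname{tr}\big((X_1\otimes A_1^{\mathsf T}+X_2\otimes A_2^{\mathsf T})^k\big)$$
as polynomials in the coefficients of $P_A$. Substitute $X_1=aE$ and $X_2=bF$, where $E,F$ are rank-one projections with $\operatorname{tr}(EF)=c$. A word containing both $E$ and $F$ has trace $c^h$, where $h$ is its number of cyclic runs of $E$. So for $i,j\ge1$ with $i+j=k$, the coefficient of $a^ib^jc$ is $k\operatorname{tr}(A_1^iA_2^j)$. The coefficients of $a^k$ and $b^k$ are $\operatorname{tr}A_1^k$ and $\operatorname{tr}A_2^k$.

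Thus all the traces $\operatorname{tr}(A_1^iA_2^j)$, $i,j\ge0$, are polynomials in the coefficients of $P_A$. For Hermitian pairs with simple spectra, these traces smoothly determine the $2n$ eigenvalues. By Lagrange interpolation, they also smoothly determine the numbers $|u_{kl}|^2$, where $U$ is the unitary relating the two eigenbases. The eigenvalues and $U$ can be varied independently. By Karabegov's theorem, the rank is somewhere at least $2n+(n-1)^2=n^2+1$. ∎

**Proposition 10.** In each of the three cases, and for every $r\ge s$, there are a configuration of $M\ge\delta$ points of size $r$ and an element $Y\in C$ with $Y_0=I$, such that every decomposition of $Y$ uses all $M$ points.

*Proof.* Take $A$ from Lemma 9 and put $L=L_A$. Let $\Sigma$ be the set of points $X$ of size $s$ for which $L[X]$ is positive semidefinite with one-dimensional kernel.

The set $\{X:L[X]\succeq0\}$ is a proper closed convex neighbourhood of the origin in $\mathbb H_s^g$. Its boundary has real codimension one and lies in $\{P_A=0\}$. Boundary points outside $\Sigma$ are singular points of this irreducible hypersurface. The real points of any proper subvariety of the hypersurface have codimension at least two in $\mathbb H_s^g$. Therefore $\Sigma$ is Zariski dense in the hypersurface, and every polynomial vanishing on $\Sigma$ is divisible by $P_A$.

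For $X\in\Sigma$, choose a unit vector $V_X\in\ker L[X]$ and put $Z_X=V_X^*XV_X$. For a pencil $B$ of size $n$, put
$$\dot P_B(X)=\frac{d}{dt}\Big|_{t=0}\det\big((L+tB)[X]\big)=\operatorname{tr}\big(\operatorname{adj}(L[X])\,B[X]\big).$$
At $X\in\Sigma$, this is a positive multiple of $\langle B,Z_X\rangle$.

Suppose that $B$ annihilates all the $Z_X$. Then $P_A$ divides $\dot P_B$. Comparing degrees and constant terms gives
$$\dot P_B=s\operatorname{tr}(B_0)\,P_A.\tag{8}$$
If $B_0=0$, then (8) puts $(B_1,\dots,B_g)$ in the kernel of the differential in Lemma 9. Hence the span of the $Z_X$ has dimension $M\ge\delta$.

Choose a basis $Z_{X^1},\dots,Z_{X^M}$ of this span, and let $Y$ be its sum. We check that $Y_0\succ0$. If $Y_0v=0$, then $B=(vv^*,0,\dots,0)$ annihilates the basis, so (8) applies. But $\deg\dot P_B<sn$ for this $B$, which forces $v=0$.

Enlarge each $X^j$ to size $r$ by adding zero blocks to $X^j_1,\dots,X^j_g$. This adds an identity block to $L[X^j]$. So $L$ remains nonnegative, with the same one-dimensional kernels.

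Since $\langle L,Y\rangle=0$, every generator in a decomposition of $Y$ comes from one of these kernels. A generator coming from $X^j$ is thus a multiple of $Z_{X^j}$. By linear independence, every $j$ must occur. Finally, replacing $Y$ by $Y_0^{-1/2}YY_0^{-1/2}$ preserves this property. ∎

**Completion of the proofs of Theorems 1–3.** Cases (i) and (iii), together with the example $\mathbb C^d$, show that Theorem 3 is optimal.

Given $Y=\sum_jV_j^*X^jV_j$ from Proposition 10, put
$$\mathcal A=\bigoplus_{j=1}^MM_r,\qquad S=\operatorname{span}\Big\{\bigoplus_jX^j_i:0\le i\le g\Big\},\qquad\varphi\Big(\bigoplus_ja_j\Big)=\sum_jV_j^*a_jV_j.$$
Then $\varphi|_S$ is u.c.p., and every dilation of it contains all $M$ irreducible representations of $\mathcal A$. So every dilation has at least $\delta$ irreducible summands and dimension at least $r\delta$. Together with the example $\mathbb C^d$, this shows that Theorem 1 is optimal.

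For Theorem 2, use case (i) when $d\ge4$, and case (iii) when $d=3$ and $r\ge2$. When $(r,d)=(1,3)$, use case (ii) and the example $\mathbb C^3$. ∎

## 7. Consequences

**Commuting normal dilations.** Let $n\ge2$. Suppose that a $k$-tuple of $n\times n$ matrices is a compression of a commuting normal tuple with joint spectrum in a compact set $\Omega\subset\mathbb C^k$. Apply Theorem 2 to $S=\operatorname{span}\{1,z_i,\bar z_i\}\subset C(\Omega)$. The normal tuple can then be chosen on a space of dimension at most
$$\max\{3n,\ n(n+3)/2\}\quad\text{if }k=1,\qquad(2k-1)n^2+1\quad\text{if }k\ge2.$$
The scalar examples of Section 6 show that both bounds are attained for suitable finite $\Omega$. This is the optimal form of [DDSS, Theorem 7.1], for which [HL] gives $2n^3(k+1)$.

**Polynomial, rational and numerical range dilations.** Consider the finite-dimensional versions of the Andô, McCarthy–Shalit, Cohen, Agler and Putinar–Sandberg theorems in [HL, §4]. For a $k$-dimensional space of functions, the bound $2n^3(k+1)$ there can be replaced by $N(n,2k+1)$. I do not claim optimality for these particular operator systems.

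**Joint measurements.** Any $k$ jointly measurable POVMs on $\mathbb C^n$, each with $o$ outcomes, have a joint POVM with at most $N(n,k(o-1)+1)$ nonzero effects. To see this, apply Theorem 1 to the span of the functions on $\{1,\dots,o\}^k$ that depend on one coordinate. In particular, the bound $n^2(k(o-1)+1)$ of [SHSL] is never attained when $n\ge2$.
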